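\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Block}{\mathsf{Block}}

\title{A Deterministic $2$-Approximation for Weighted Feedback Vertex Set in
Digraphs of Bounded Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weighted feedback vertex set in digraphs of independence number at
most $\alpha$; tournaments have $\alpha=1$.  For every fixed $\alpha$ we obtain
a deterministic polynomial-time $2$-approximation.  Its running time is
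$n^{2^{O(\alpha^2\log(\alpha+1))}}$ times a polynomial in the encoding length of
the weights.  Factor two was known for $\alpha=1$, whereas for larger $\alpha$
the known guarantee was $2\alpha$, by a randomized algorithm.  Under the Unique
Games Conjecture, our ratio is optimal for every $\alpha$.  The proof has two
parts.  A linear program either supplies a cost vector for a local-ratio
reduction or leads to a partition of the digraph into boundedly many
generalized chains.  Given such a partition, we show that a successful
local-ratio computation can be ordered so that its outcome near any point of an
optimal topological order is determined by $O_\alpha(\log n)$ bits.  A dynamic
program enumerates these local outcomes and assembles a solution from them.
\end{abstract}

\section{Introduction}

A feedback vertex set of a digraph is a set of vertices that meets every
directed cycle.  In the weighted problem one looks for such a set of least
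total weight.  We study the problem in digraphs whose independence number, the
largest size of a vertex set spanning no arc, is at most a constant $\alpha$.
The case $\alpha=1$ contains the tournaments.

For tournaments, Cai, Deng, and Zang~\cite{cai} obtained ratio $5/2$, Mnich,
Vassilevska Williams, and V\'egh~\cite{mnich} obtained $7/3$, and Ghorbani and
Mnich~\cite{ghorbani} obtained $9/4$.  Lokshtanov et al.~\cite{lokshtanov}
reached factor two with a randomized algorithm.  Li and Wu~\cite{liwu} gave a
deterministic $(2+\varepsilon)$-approximation in time
$n^{2^{O(1/\varepsilon)}}$; Ghorbani and Mnich found the same ratio
independently (see~\cite{modak}).  Most recently, Modak and
Saurabh~\cite{modak} achieved factor two deterministically for tournaments, and
also for locally semicomplete and quasi-transitive digraphs.  By Speckenmeyer's
reduction from vertex cover~\cite{speck}, no smaller constant is possible under
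the Unique Games Conjecture~\cite{khot}.  According to a recent
preprint~\cite{openai}, the assumption $\mathrm P\neq\mathrm{NP}$ suffices.
Much less was known for $\alpha\geq2$.  Shortest cycles have at most $2\alpha+1$
vertices, which gives ratio $2\alpha+1$.  Gupta, Modak, Saurabh, and
Seetharaman~\cite{gupta} improved this to a randomized $2\alpha$-approximation
in time $n^{O(\alpha^2)}$.

We show that the ratio need not depend on $\alpha$ at all.  Our main result,
Theorem~\ref{thm:main}, is a \emph{deterministic polynomial-time
$2$-approximation for weighted feedback vertex set in digraphs of independence
number at most $\alpha$, for every fixed $\alpha$}.  This matches the lower
bound inherited from tournaments, and the case $\alpha=1$ contains the
tournament guarantees of~\cite{liwu,modak}.  The exponent of the running time
is $2^{O(\alpha^2\log(\alpha+1))}$, so the result determines the approximation
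threshold but does not give a practical method.

We start from the pivot idea of Lokshtanov et al.~\cite{lokshtanov}.  Let $A$
be the complement of an optimum solution, in topological order.  If a vertex
set $Y$ meets $A$ in a prefix, then the optimum covers every arc entering $Y$,
and local ratio removes these arcs at factor two.  Every prefix of $A$ is cut
out by the closed in-neighborhood of at most $\alpha$ vertices, so there are
only $n^{O(\alpha)}$ candidates for $Y$.  However, the residual weights in a
subproblem depend on all the earlier cuts, and a recursion of logarithmic depth
produces quasi-polynomially many subproblems.

The main technical step limits this dependence.  We approximate the cuts by
unions of prefixes of a few chains, and refine the approximations along a tree.
A scheduling argument orders the refinements so that only $O_\alpha(\log n)$
bits influence the weights near any one leaf.  The overall plan, local ratio
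until a chain partition appears and then dynamic programming, follows Li and
Wu~\cite{liwu}, although our chains are more general and our dynamic program is
approximate.  Modak and Saurabh~\cite{modak} also combine prefix cuts and pivot
cuts by dynamic programming, using the degree order of a tournament.  Our
construction of the chains adapts coloring arguments of Klingelhoefer and
Newman~\cite{kn}.

Section~\ref{sec:prelim} fixes notation and records the basic tools.
Section~\ref{sec:dp} gives the $2$-approximation for digraphs with a chain
partition.  Section~\ref{sec:structure} finds either such a partition or a
strongly good cost vector.  Section~\ref{sec:algorithm} puts the two together,
and Section~\ref{sec:time} bounds the running time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digraphs and feedback vertex sets}

The input is a digraph $D$ on a set $V$ of $n\geq2$ vertices, with weights
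$w\colon V\to\mathbb Q_{\geq0}$ of encoding length $\langle w\rangle$.  In
recursive calls $n$ keeps its original value.  Cycles of length two, called
digons, are allowed.  A vertex with a loop belongs to every solution, so we
assume that there are no loops.  A set $A\subseteq V$ is \emph{acyclic} if
$D[A]$ has no directed cycle.  Its complement is then a feedback vertex set
(FVS), and $\OPT(D,w)$ is the least weight of an FVS.

An arc \emph{enters} a set if its head is in the set and its tail is not.  We
write $N^-[K]$ for $K$ together with all vertices that have an arc to a vertex
of $K$.  Weight vectors are nonnegative.  The vector $r|_U$ agrees with $r$ on
$U$ and is zero elsewhere, and $\supp r$ is the set of vertices of positive
weight.  Except for time intervals, all intervals consist of integers.

\subsection{Domination}

If an acyclic set $A$ is given with a topological order, then $A_t$ denotes the
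set of its first $t$ vertices.

\begin{lemma}\label{lem:kernel}
If $D$ has independence number at most $\alpha$, then for every
$0\leq t\leq|A|$ there is a set $K$ with $|K|\leq\alpha$ and
$N^-[K]\cap A=A_t$.
\end{lemma}

\begin{proof}
Scan $A_t$ backwards, and put a vertex into $K$ if it has no arc to a vertex
already in $K$.  Then $K$ is independent and $A_t\subseteq N^-[K]$.  No vertex
of $A\setminus A_t$ has an arc to $A_t$.
\end{proof}

We also use the fact that the fractional domination number of a digraph is at
most twice its independence number.  We need it in the following form.

\begin{theorem}[Harutyunyan, Le, Newman, and Thomass\'e~\cite{hlnt}]
\label{thm:frac}
Every nonempty digraph without digons and with independence number at most
$\beta$ has a probability distribution $\mu$ on its vertices such that
$\mu(N^-[x])\geq1/(2\beta)$ for every vertex $x$.
\end{theorem}

\subsection{Local ratio and adequate sets}

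We phrase the local-ratio method~\cite{bye} in terms of the vertices that are
kept.  For an acyclic set $A$ and a weight vector $r$, put
\[
  \sigma_A(r)=r(A)-r(V\setminus A).
\]

\begin{definition}[Adequate set]
An acyclic set $B$ is adequate for $w$ if $w(B)\geq\sigma_A(w)$ for every
acyclic set $A$.
\end{definition}

The inequality is equivalent to $w(V\setminus B)\leq2w(V\setminus A)$.  Thus
the adequate sets are exactly the complements of $2$-approximate solutions.
Following~\cite{liwu}, a cost vector $c$ is \emph{strongly $2$-good} if every
FVS has cost at most $2\OPT(D,c)$.  Equivalently, $\sigma_A(c)\leq0$ for every
acyclic $A$.

To \emph{cancel} an arc $uv$ in $r$ is to subtract $\min\{r(u),r(v)\}$ from
both $r(u)$ and $r(v)$.  Afterwards one end of the arc has weight zero.  If $u$
and $v$ are not both in $A$, the cancellation does not decrease $\sigma_A(r)$.
A set of arcs is always cancelled one arc at a time, according to one fixed
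order of all arcs.

\section{Factor two at bounded chain rank}\label{sec:dp}

\begin{definition}[Chain partition]
Let $X\subseteq V$ carry a linear order $<$.  A pair $u<v$ in $X$ is
\emph{loose} if $uv$ is not an arc.  The ordered set $X$ is a \emph{$d$-chain}
if it has no $d+1$ vertices of which every two form a loose pair.  In
particular, a $0$-chain is empty.  A \emph{chain partition} is a partition
$V=X_1\cup\dots\cup X_q$, with orders and integers $d_c\geq1$ such that $X_c$
is a $d_c$-chain.  Its \emph{rank} is $\sum_c(2^{d_c}-1)$.
\end{definition}

\begin{theorem}\label{thm:dp}
Given a weighted digraph of independence number at most $\alpha$ and a chain
partition of rank at most $\Pi$, where $\Pi\geq1$, an adequate set can be
computed with $n^{O(\alpha\Pi^3)}$ operations.
\end{theorem}

The proof occupies this section and is by induction on the rank.  Rank zero
means $V=\emptyset$.  We therefore assume that $q\geq1$ and that adequate sets
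can be computed for instances of smaller rank.

For the analysis, fix an acyclic set $A$ with a topological order, and write
$m=|A|$ and $\sigma=\sigma_A$.  The windows, the tree, and the schedule below
depend on $A$ and are never computed.  The algorithm consists only of the
subroutine in Lemma~\ref{lem:block} and the dynamic program in
Section~\ref{sec:assemble}.

\subsection{Profiles and windows}

For every chain $X_c$, fix a balanced binary search tree with node set
$\{0,\dots,|X_c|\}$.  A \emph{profile} is a tuple $(p_1,\dots,p_q)$ with one
node from each tree.  We identify it with the vertex set consisting of the
first $p_c$ vertices of each $X_c$.  Its \emph{height} is the sum of the depths
of its nodes, and is at most
\[
  H=q\lceil\log_2(n+1)\rceil .
\]
A profile \emph{descends} from another if each of its nodes lies in the subtree
of the corresponding node of the other.

A \emph{window} is a nonempty interval $J=[i,j]\subseteq[0,m]$.  It is
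\emph{good} if some profile $L$ satisfies
\begin{equation}\label{eq:fit}
  A_i\subseteq L\cap A\subseteq A_j,
\end{equation}
and \emph{bad} otherwise.  Condition~\eqref{eq:fit} says that
$\mathrm{lo}_c(i)\leq p_c\leq\mathrm{hi}_c(j)$ for every $c$.  Here
$\mathrm{lo}_c(i)$ is the length of the shortest prefix of $X_c$ containing
$X_c\cap A_i$, and $\mathrm{hi}_c(j)$ is the length of the longest prefix
avoiding $A\setminus A_j$.  Both functions are nondecreasing.

A nonempty range of nodes in a binary search tree contains a unique node that
is an ancestor of the whole range.  For a good window $J$, choose this node in
every coordinate.  Call the resulting profile $L(J)$ and its height $h(J)$.
Put $h(J)=\infty$ if $J$ is bad or empty.

\begin{lemma}\label{lem:windows}
\begin{enumerate}[label={\rm(\roman*)}]
\item If $J'\subseteq J$ are windows and $J'$ is good, then $J$ is good and
$L(J')$ descends from $L(J)$.  Hence $h(J')\geq h(J)$, with equality only if
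$L(J')=L(J)$.
\item If $[i,j]$ and $[i',j']$ are good and $j\leq i'$, then
$L([i,j])\subseteq L([i',j'])$.  The inclusion is strict if $j<i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each range for $J'$ is contained in the corresponding range for $J$.
In (ii), let $p$ and $p'$ be the nodes chosen in coordinate $c$.  If $p'<p$,
then
\[
 \mathrm{lo}_c(i)\leq\mathrm{lo}_c(i')\leq p'<p
 \leq\mathrm{hi}_c(j)\leq\mathrm{hi}_c(j').
\]
Both nodes would lie in both ranges, so each would be an ancestor of the other.
Thus $p\leq p'$.  Strictness follows from~\eqref{eq:fit}.
\end{proof}

For $v\in V$, let the \emph{position} $\pos(v)$ be the least $j$ such that
$v\in L([i,j])$ for some good window $[i,j]$.  Put $\pos(v)=m+1$ if there is no
such window.  By Lemma~\ref{lem:windows}(ii), every good window $[i,j]$
satisfies
\begin{equation}\label{eq:pos}
  \{v:\pos(v)\leq i\}\subseteq L([i,j])\subseteq\{v:\pos(v)\leq j\}.
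\end{equation}

\subsection{Reducing the rank inside bad windows}

Call $[a,b]\subseteq[0,m]$ \emph{simple} if there are integers
$a=t_0\leq t_1\leq\dots\leq t_{576}=b$ such that, for every $k$, either
$t_k-t_{k-1}\leq1$ or $[t_{k-1},t_k]$ is bad.

\begin{lemma}\label{lem:block}
There is a procedure, independent of $A$, that takes a weight vector $r$ and
returns an acyclic set $\Block(r)\subseteq\supp r$.  If
$A\cap\supp r\subseteq A_b\setminus A_a$ for a simple interval $[a,b]$, then
$r(\Block(r))\geq\sigma(r)$.  The procedure uses $n^{O(\alpha)}$ operations and
calls on instances of smaller rank.
\end{lemma}

\begin{proof}
For a vertex $u$ of a $d$-chain $X$, let $\Gamma(u)$ be the set of vertices of
$X$ that form a loose pair with $u$.  It is a $(d-1)$-chain.

Try all sets $K_1,\dots,K_{575}$ of size at most $\alpha$.  Put
$Y_0=\emptyset$, $Y_{576}=V$, and $Y_k=N^-[K_1\cup\dots\cup K_k]$ for the other
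indices.  Cancel every arc that enters some $Y_k$, obtaining $r'$.  In each set
$U_k=Y_k\setminus Y_{k-1}$ consider the following candidates: the empty set,
the singletons, and, for every chain $X$ and all $u,v\in X$, a set that is
adequate for $r'$ in the subdigraph induced by
\begin{equation}\label{eq:sub}
  U_k\cap\bigl((V\setminus X)\cup\Gamma(u)\cup\Gamma(v)\bigr).
\end{equation}
Replacing $X$ by $\Gamma(u)$ and $\Gamma(v)\setminus\Gamma(u)$, restricting,
and dropping empty chains gives this subdigraph a chain partition of smaller
rank, since $2(2^{d-1}-1)<2^d-1$.

Take an $r'$-heaviest candidate in each $U_k$ and discard its vertices of
$r'$-weight zero.  The union of the resulting sets is acyclic, because no arc
inside $\supp r'$ enters any $Y_k$.  Return the $r$-heaviest union over all
choices of the sets $K_k$.

Now suppose that the hypothesis holds.  By Lemma~\ref{lem:kernel}, one choice
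has $Y_k\cap A=A_{t_k}$ for $1\leq k\leq575$.  For this choice no cancelled arc
lies inside $A$, so $\sigma(r')\geq\sigma(r)$.  Moreover,
\[
 A\cap U_k\cap\supp r'\subseteq A_{t_k}\setminus A_{t_{k-1}}.
\]
It suffices to find in each $U_k$ a candidate of weight at least
$\sigma(r'|_{U_k})$.  If $t_k-t_{k-1}\leq1$, the empty set or a singleton works.

Otherwise $[t_{k-1},t_k]$ is bad.  Then some chain $X$ contains vertices $v<u$
with $u\in A_{t_{k-1}}$ and $v\in A\setminus A_{t_k}$.  Let
$z\in X\cap(A_{t_k}\setminus A_{t_{k-1}})$.  By the topological order, neither
$zu$ nor $vz$ is an arc.  If $z<u$, then $z\in\Gamma(u)$; otherwise $v<z$ and
$z\in\Gamma(v)$.  Thus~\eqref{eq:sub} contains $A\cap U_k\cap\supp r'$.
Restricting $r'|_{U_k}$ to the set~\eqref{eq:sub} does not decrease $\sigma$,
so the corresponding candidate is heavy enough.
\end{proof}

\subsection{A tree of pieces}

A \emph{piece} is an interval $P=(a,b]$ with $-1\leq a<b\leq m+1$.  Its
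\emph{interior} is $I(P)=[a+1,b-1]$.  Every piece that we construct receives a
good window $J(P)$ with
\[
  I(P)\subseteq J(P)\subseteq[a,b],
\]
and its \emph{label} is the profile $L(P)=L(J(P))$.  The root piece is
$(-1,m+1]$.  Its window is $[0,m]$, so its label is the profile of height zero.

We define a threshold $\tau(P)$ and a way to split $P$.  If $h(I(P))=\infty$,
put $\tau(P)=\infty$.  Otherwise write $I(P)=[i,j]$, and let $t\in[i,j]$ be
least such that $h([i,t])\leq h([t+1,j])$.  The index $t=j$ qualifies, so $t$
exists.  Put
\[
  \tau(P)=\min\{h([i,t-1]),\,h([t+1,j])\}.
\]
If $\tau(P)<\infty$, then \emph{splitting} $P$ produces the halves $(a,t]$ and
$(t,b]$, with windows $[i,t]$ and $[t,j]$, respectively.

\begin{lemma}\label{lem:split}
If $\tau(P)<\infty$, then $h(I(P))<\tau(P)$, and each half $Q$ satisfies
\[
  h(J(Q))\leq\tau(P)\leq h(I(Q))\leq\tau(Q).
\]
\end{lemma}

\begin{proof}
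The height $h([i,t])$ is at most $h([i,t-1])$ by monotonicity, and at most
$h([t+1,j])$ by the choice of $t$.  The height $h([t,j])$ is at most
$h([t+1,j])$ by monotonicity.  It is at most $h([i,t-1])$ by the minimality of
$t$, or trivially if $t=i$.  This proves the first displayed inequality.  The
other two follow from the definition of $\tau$ and monotonicity.

Suppose that $\tau(P)=h(I(P))$.  Then the interior of one half and the window
of the other both have height $h(I(P))$.  By Lemma~\ref{lem:windows}(i) they
have the same profile.  They are disjoint, which contradicts
Lemma~\ref{lem:windows}(ii).
\end{proof}

Build an ordered tree $\mathcal T$ from the root piece as follows.  Given a
node $P$, start with the partition $\{P\}$ and repeatedly split a part of least
threshold.  If $24$ splits can be made, the resulting $25$ parts are the
children of $P$, and $\tau^*(P)$ denotes the threshold of the last split.  If
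all thresholds become infinite earlier, then $P$ is a leaf.

By Lemma~\ref{lem:split}, the thresholds of successive splits are
nondecreasing.  Hence every child $Q$ of $P$ satisfies
\begin{equation}\label{eq:child}
\begin{gathered}
 J(Q)\subseteq I(P)\subseteq J(P),\qquad \tau(P)\leq h(I(Q)),\\
 h(J(Q))\leq\tau^*(P)\leq\tau(Q).
\end{gathered}
\end{equation}
For an internal node put $\ell_0(P)=\tau^*(P)-h(J(P))$.  This is at least one,
because $\tau^*(P)\geq\tau(P)>h(I(P))\geq h(J(P))$.  The label of each child
descends from $L(P)$, and its height exceeds that of $L(P)$ by at most
$\ell_0(P)$.  Define the \emph{cost} of an internal node by
\[
  \ell(P)=\ell_0(P)+\tfrac12\,\ell(\text{parent of }P),
\]
where the second term is omitted at the root.

\begin{lemma}\label{lem:tree}
\begin{enumerate}[label={\rm(\roman*)}]
\item The internal nodes on any root-to-leaf path have total cost at most $6H$.
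\item If $(a,b]$ is the union of at most four consecutive leaves, then
$[a,b]\cap[0,m]$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P_0,\dots,P_z$ be the internal nodes of the path.  Put
$y_i=h(J(P_i))$ for $i\leq z$ and $y_i=H$ for $i>z$.  If $i+3\leq z$,
then~\eqref{eq:child} gives
\[
 \tau^*(P_i)\leq\tau(P_{i+1})\leq h(I(P_{i+2}))\leq y_{i+3}.
\]
Otherwise $\tau^*(P_i)\leq H=y_{i+3}$.  Thus
$\sum_i\ell_0(P_i)\leq\sum_i(y_{i+3}-y_i)\leq3H$.  Passing from $\ell_0$ to
$\ell$ at most doubles the sum.

(ii) A leaf consists of at most $24$ parts $(a',b']$ of infinite threshold.
The interior of such a part is empty, or bad, or consists of one index with an
empty or bad interval on each side.  So $[a',b']$ is a concatenation of at most
six bad windows and intervals of length one.  Finally, $4\cdot24\cdot6=576$.
\end{proof}

\subsection{A schedule with small dependence}

Start with the list containing only the root of $\mathcal T$.  To
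\emph{expand} an internal node in the list is to replace it by its children,
from left to right.  The list always partitions $[0,m+1]$.  The
\emph{distance} between two entries is the absolute difference of their
indices.  We will repeatedly use the fact that if two entries are at distance
$\delta$, then the entries containing them in any earlier list are at distance
at most $\delta$.

A \emph{schedule} is an order in which all internal nodes are expanded.  We
regard each expansion as a \emph{step} and identify it with the expanded node.
The \emph{footprint} of $P$ is the union of the entries at distance at most two
from $P$ just before its expansion.  A set $C$ of steps is \emph{closed} if,
with each step $P$, it contains every earlier step whose footprint meets that
of $P$.  A closed set contains all ancestors of its members.  The \emph{cone}
of a leaf $x$ is the least closed set containing all steps whose footprint
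contains $x$.

\begin{lemma}\label{lem:schedule}
There is a schedule in which every cone has total cost at most $888H$.
\end{lemma}

\begin{proof}
Put $\Lambda=6H$.  We run a process in continuous time, with the root entering
the list at time zero.  An internal node $P$ is \emph{ready} once it has been
in the list for time $18\ell(P)$.  When $P$ is expanded, at time $\theta(P)$,
it \emph{locks} the union of the entries at distance at most four from it, taken
just before the expansion.  The lock lasts during
$[\theta(P),\theta(P)+\ell(P))$.  Whenever a ready entry lies in no locked
region, we expand it.  Ties are handled one node at a time, and locks take
effect at once.  All locks expire, so every internal node is eventually
expanded.

\emph{The process ends by time $36\Lambda$.}  Let a leaf $x$ enter the list at
time $T$.  Before time $T$, the entry containing $x$ is either not ready or
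locked.  By Lemma~\ref{lem:tree}(i), it is not ready for total time at most
$18\Lambda$.  Let $\mathcal O$ be the set of nodes that lock $x$ before time
$T$.  For a period of length $18\ell(O)$ before its expansion, each
$O\in\mathcal O$ was in the list at distance at most four from the entry
containing $x$.  At most nine entries have this property at any time.  Hence
$18\ell(\mathcal O)\leq9T$, and
\[
  T\leq18\Lambda+\ell(\mathcal O)\leq18\Lambda+T/2.
\]

\emph{Linked sequences cost at most $37\Lambda$.}  Call a sequence of steps
\emph{linked} if it follows the schedule and consecutive footprints intersect.
Suppose that $P$ precedes $Q$ and their footprints intersect.  Just before the
expansion of $P$, the entry containing $Q$ was at distance at most four from
$P$.  Thus $P$ locked $Q$, and $\theta(Q)\geq\theta(P)+\ell(P)$.  The claim
follows by summation, since the last step costs at most $\Lambda$.

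\emph{Cones cost at most $148\Lambda$.}  The cone $C$ of a leaf $x$ is found by
scanning the schedule backwards.  Maintain an interval $G$, initially $x$.  If
the footprint of the scanned step meets $G$, put the step into $C$ and add its
footprint to $G$.  Call the step \emph{right-extreme} if its footprint contains
the right end of $G$ before this update, and define \emph{left-extreme}
similarly.  Only a right-extreme step can move the right end of $G$, and after
such a step the right end lies in its footprint.  So the right-extreme steps
form a linked sequence.  The same holds on the left, and the extreme steps cost
at most $74\Lambda$ in total.

Let $P\in C$ be neither left- nor right-extreme.  Its footprint lies in $G$
when $P$ is scanned.  Hence $P$ is covered by $x$ and the footprints of later
steps of $C$.  Divide the children of $P$ into five groups of five consecutive
nodes.  In at least four groups the middle child does not contain $x$, and so
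it meets the footprint of a later step $Q\in C$.  Just after the expansion of
$P$, the entry containing $Q$ is at distance at most two from this middle
child, and therefore belongs to the group.  That entry is $Q$ or an ancestor of
$Q$, so it lies in $C$.

Thus $P$ has four children in $C$, each of cost at least $\ell(P)/2$.  In other
words, $\ell(P)$ is at most half the total cost of its children in $C$.
Summing over the non-extreme steps gives
$\ell(C)\leq74\Lambda+\ell(C)/2$, and $\ell(C)\leq148\Lambda=888H$.
\end{proof}

\subsection{Cancellations and their descriptions}

Fix the schedule of Lemma~\ref{lem:schedule}.  We attach cancellations to its
steps, starting from the weights $w$.  By Lemma~\ref{lem:windows}(ii), the
labels in every list are nested from left to right.

When $P$ is expanded, let $M_1,\dots,M_{25}$ be the labels of its children.
Let $M_{-1},M_0$ be the labels of the two preceding entries, and let
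$M_{26},M_{27}$ be those of the two following entries, all in list order.
Missing labels are $\emptyset$ on the left and $V$ on the right.  The
\emph{zone} of the step is $Z=M_{27}\setminus M_{-1}$.  The step cancels the
arcs in
\begin{equation}\label{eq:rule}
 \{uv:\ u,v\in Z,\text{ and } v\in M_i,\ u\notin M_{i+1}
       \text{ for some }0\leq i\leq25\}.
\end{equation}
It reads and changes weights only in its zone.  By~\eqref{eq:pos}, the
positions of the vertices in the zone lie in the footprint.

\begin{lemma}\label{lem:invariant}
No expansion cancels an arc inside $A$.  Moreover, whenever $Q,Q'$ are
consecutive entries of the list, every arc with head in $L(Q)$ and tail outside
$L(Q')$ has been cancelled.
\end{lemma}

\begin{proof}
If $Q=(a,t]$ and $Q'=(t,b]$, then $L(Q)\cap A\subseteq A_t\subseteq L(Q')$.
This proves the first statement.  For the second, use induction along the
schedule.  Consider an arc $uv$ with $v\in M_i$ and $u\notin M_{i+1}$, where
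$0\leq i\leq25$.  If $v\in M_{-1}$, the arc was cancelled earlier because
$u\notin M_0$.  If $u\notin M_{27}$, it was cancelled earlier because
$v\in M_{26}$.  Otherwise both ends lie in $Z$, and it is cancelled now.
\end{proof}

Rule~\eqref{eq:rule} refers only to profiles, so it can be executed without
knowing $A$.  A \emph{script} is a sequence of instructions acting on a list of
profiles and a weight vector.  Initially the list contains only the profile of
height zero, and the vector is $w$.  An instruction names an index of the list
and $25$ profiles descending from the entry there.  It replaces the entry by
these profiles and applies~\eqref{eq:rule}.

The \emph{length} of an instruction is $25$, plus the sum of the $25$ height
increases, plus the distance from its index to the previous index.  The initial
index is $1$.  The length of a script is the sum of the lengths of its
instructions.  A script of length $\lambda$ can be written as a word of length
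$\lambda$ over $2q+3$ letters: two move the index, $2q$ descend along an edge
of a search tree, and one ends a profile.  Hence the scripts of length $O(H)$
can be enumerated in time
\[
  (2q+3)^{O(H)}=n^{O(q\log(q+1))}.
\]

\begin{lemma}\label{lem:script}
Let $C$ be a closed set of expansions.  Starting from $w$, perform only the
cancellations of the steps in $C$, in schedule order.  The resulting vector is
produced by a script of length at most $82\ell(C)$.
\end{lemma}

\begin{proof}
Expand only the nodes of $C$, in schedule order.  Let $P\in C$, and consider
the entries that form its footprint in the full schedule.  Their proper
ancestors precede $P$ and belong to $C$ by closedness.  The entries themselves
are not expanded before $P$.  So $P$ has the same neighbors up to distance two
in both processes, and~\eqref{eq:rule} selects the same arcs.  This gives a
script that produces the required vector.  It remains to reorder it.

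Suppose that an instruction at index $i$ is directly followed by one at index
at most $i-5$.  They use disjoint sets of entries, so their zones are disjoint.
Exchanging them, with the indices adjusted, changes neither the labels they use
nor the result.  Each exchange reduces the number of pairs of nodes in which the
later node lies entirely to the left of the earlier one.  We may therefore
assume that the index never drops by more than four.

The list has at most $24|C|+1$ entries, so the index moves by at most
$24|C|+8|C|$ in total.  The height increases sum to at most $25\ell(C)$.  Since
$|C|\leq\ell(C)$, the length is at most $(25+32+25)\ell(C)$.
\end{proof}

We finish the cancellations with exact cuts.  Let $Q_1,\dots,Q_N$ be the leaves
from left to right, with labels $L_1,\dots,L_N$.  Put $L_i=\emptyset$ for
$i<1$ and $L_i=V$ for $i>N$, and put $Q_i=\emptyset$ in both cases.  Let
$g=\lceil N/4\rceil$.  For $1\leq k<g$, let $t_k$ be the right end of $Q_{4k}$,
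take $K_k$ from Lemma~\ref{lem:kernel} for $t=t_k$, and define
\[
  Y_k=(N^-[K_k]\cup L_{4k})\cap L_{4k+1}.
\]
Also put $t_0=0$, $Y_0=\emptyset$, $t_g=m$, and $Y_g=V$.  For $0\leq k\leq g$
we then have
\[
  L_{4k}\subseteq Y_k\subseteq L_{4k+1},\qquad Y_k\cap A=A_{t_k}.
\]

After all expansions, perform a \emph{closing step} for each $1\leq k<g$.  Its
zone is $L_{4k+2}\setminus L_{4k-1}$, its footprint is
$Q_{4k-1}\cup\dots\cup Q_{4k+2}$, and it cancels the arcs inside its zone that
enter $Y_k$.  Again the positions of the zone lie in the footprint.  Distinct
closing steps have disjoint footprints.  From now on, closed sets refer to the
whole sequence of expansions and closing steps.

An arc that enters $Y_k$ and is not inside this zone has its head in $L_{4k-1}$
or its tail outside $L_{4k+2}$.  By Lemma~\ref{lem:invariant} it was cancelled
earlier.  Thus every arc entering $Y_k$ is cancelled by some step.  No arc
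inside $A$ is cancelled, so the final vector $r$ satisfies
\begin{equation}\label{eq:final}
  r\leq w,\qquad\sigma(r)\geq\sigma(w).
\end{equation}

\subsection{The dynamic program}\label{sec:assemble}

Let $\mathcal Y$ consist of $\emptyset$, $V$, and all sets
$(N^-[K]\cup L)\cap L'$ with $|K|\leq\alpha$ and profiles $L,L'$.  Let
$\mathcal W$ consist of all vectors obtained as follows.  Run a script of
length at most $10^6H$.  Then, at most twice, choose profiles $L,L'$ and a set
$Y\in\mathcal Y$, and cancel the arcs inside $L'\setminus L$ that enter $Y$.
Both families are independent of $A$ and can be listed with
$n^{O(\alpha+q\log(q+1))}$ operations.

\begin{lemma}\label{lem:states}
Put $U_k=Y_k\setminus Y_{k-1}$.  There are $r_1,\dots,r_g\in\mathcal W$ such
that the sets $R_0=V$ and $R_k=(\supp r_k)\setminus Y_k$ have the following
properties for $1\leq k\leq g$.
\begin{enumerate}[label={\rm(\roman*)}]
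\item $r_k\geq r$, with equality on $U_k$.
\item No arc goes from $R_k$ to $U_k\cap\supp r$.
\item $R_k\subseteq R_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:pos}, the positions of $U_k$ lie in
$G_k=Q_{4k-4}\cup\dots\cup Q_{4k+1}$.  Let $C_k$ be the least closed set
containing every step whose footprint meets $G_k$.  Let $r_k$ result from $w$
by performing only the cancellations of $C_k$, in their original order.

The only closing steps that can lie in $C_k$ are those numbered $k-1$ and $k$.
The expansions in $C_k$ form a closed set contained in the union of the cones
of $Q_{4k-5},\dots,Q_{4k+2}$.  By Lemmas~\ref{lem:schedule}
and~\ref{lem:script}, they are simulated by a script of length at most
$82\cdot8\cdot888H<10^6H$.  Hence $r_k\in\mathcal W$.

Say that a step \emph{touches} the vertices of its zone.  Two steps touching
the same vertex have intersecting footprints.  Among all steps touching a
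vertex, those of $C_k$ therefore form an initial segment.  By induction, each
step of $C_k$ sees the same weights on its zone as in the full process.
Consequently $r_k(v)$ is the weight of $v$ in the full process just after the
last step of $C_k$ touching $v$, or $w(v)$ if there is none.  Every step
touching a vertex of $U_k$ belongs to $C_k$, which proves (i).

For (ii), let $uv$ be an arc with $u\notin Y_k$ and $v\in U_k\cap\supp r$.  It
enters $Y_k$, so some step cancels it.  That step touches $v$ and hence belongs
to $C_k$.  Since $r(v)>0$, the step leaves $u$ with weight zero.  Thus
$r_k(u)=0$.

For (iii), let $k\geq2$ and $u\in R_k$.  As $u\notin L_{4k}$, its position lies
in $Q_{4k}$ or further right.  Let $O\in C_{k-1}$ touch $u$.  By the definition
of $C_{k-1}$, there is a linked sequence from $O$ to a step whose footprint
meets $G_{k-1}$.  The union of its footprints is an interval that meets
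$G_{k-1}$ and contains $\pos(u)$.  It therefore meets $Q_{4k}\subseteq G_k$.
So some member of the sequence belongs to $C_k$, and closedness gives
$O\in C_k$.  It follows that $r_{k-1}(u)\geq r_k(u)>0$.  Since
$Y_{k-1}\subseteq Y_k$, we obtain $u\in R_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Compute the families
\begin{align*}
 \mathcal R&=\{V\}\cup
   \{(\supp f)\setminus Y: f\in\mathcal W,\ Y\in\mathcal Y\},\\
 \mathcal B&=\{\Block(f|_{Y\setminus Y'}):
   f\in\mathcal W,\ Y,Y'\in\mathcal Y\}.
\end{align*}
For $R\in\mathcal R$, in order of increasing size, let $\Phi(R)$ be the maximum
of zero and all values $w(B)+\Phi(R')$ such that
\[
 R'\in\mathcal R,\quad B\in\mathcal B,\quad R'\subsetneq R,\quad
 B\subseteq R\setminus R',\quad\text{no arc goes from $R'$ to $B$}.
\]
Under these conditions, the union of $B$ with an acyclic subset of $R'$ is an
acyclic subset of $R$.  By induction, $\Phi(R)$ is the weight of an acyclic
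subset of $R$, which we store.  The output is the set stored for $V$.

Let $B_k=\Block(r|_{U_k})$.  By Lemma~\ref{lem:states}(i), we have
$B_k\in\mathcal B$ and
\[
 B_k\subseteq U_k\cap\supp r\subseteq R_{k-1}\setminus R_k.
\]
Parts (ii) and (iii) now give $\Phi(R_{k-1})\geq w(B_k)+\Phi(R_k)$.  This also
holds if $R_k=R_{k-1}$, since then $B_k$ is empty.

We have $A\cap U_k=A_{t_k}\setminus A_{t_{k-1}}$, and $[t_{k-1},t_k]$ is simple
by Lemma~\ref{lem:tree}(ii).  Lemma~\ref{lem:block} and~\eqref{eq:final} yield
\[
 \Phi(V)\geq\sum_{k=1}^g w(B_k)\geq\sum_{k=1}^g r(B_k)
 \geq\sum_{k=1}^g\sigma(r|_{U_k})=\sigma(r)\geq\sigma_A(w).
\]
The algorithm does not depend on $A$, so its output is adequate.

A call performs $n^{O(\alpha+q\log(q+1))}$ operations and recursive calls of
smaller rank.  Since $q\leq\Pi$ and the recursion has depth at most $\Pi$, the
total is $n^{O(\alpha\Pi^3)}$.
\end{proof}

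\section{A strongly good cost or a chain partition}\label{sec:structure}

We now produce the partition required by Theorem~\ref{thm:dp}.  We discard some
arcs, keeping the independence number bounded, until the remaining digraph can
be partitioned into few acyclic sets.  Klingelhoefer and
Newman~\cite[Section~4]{kn} use a similar division into heavy and light arcs
for a coloring problem.  Here the division comes from a linear program.

\begin{definition}[Crown]
A $\kappa$-crown consists of distinct vertices
$t_1,\dots,t_\kappa,x_1,\dots,x_\kappa$ with arcs $t_i\to x_i$ for all $i$ and
$x_i\to t_j$ for all $i\neq j$.  Other arcs may be present.
\end{definition}

Any two pairs of a crown span a directed cycle
$t_i\to x_i\to t_j\to x_j\to t_i$.  So an acyclic set contains both $t_i$ and
$x_i$ for at most one $i$.  Reversing all arcs turns a crown into a crown.

\begin{lemma}\label{lem:dom}
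Let $F$ be a nonempty digraph with independence number at most $\beta$, no
digon, and no $\kappa$-crown.  Put $k=2\beta(\kappa+1)$.  There is a set $T$ of
at most $k$ vertices such that no vertex has arcs to all members of $T$.
\end{lemma}

\begin{proof}
Suppose not, and fix for every set $T$ of size at most $k$ a vertex $x(T)$ with
arcs to all members of $T$.  Draw $t_1,\dots,t_k$ independently from the
distribution of Theorem~\ref{thm:frac}, and put $x_i=x(\{t_j:j\neq i\})$.
Since $t_i$ is independent of $x_i$, the event $t_i\in N^-[x_i]$ has
probability at least $1/(2\beta)$.  In some outcome it therefore holds for at
least $\kappa+1$ indices.

At most one index has $t_i=x_i$, since two would give a loop or a digon.  Thus
$\kappa$ indices satisfy $t_i\to x_i$.  For two such indices we have
$t_i\to x_i\to t_j\to x_j$.  The absence of loops and digons then shows that
all $2\kappa$ vertices are distinct.  They form a $\kappa$-crown, a
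contradiction.
\end{proof}

The next proof follows the shortest-path coloring method of~\cite{kn}.

\begin{lemma}\label{lem:color}
Under the assumptions of Lemma~\ref{lem:dom}, the vertices of $F$ can be
partitioned into at most $(18k^2)^{\beta+\kappa}$ acyclic sets in time
$n^{O(k)}$.
\end{lemma}

\begin{proof}
Keep $k$ fixed and use induction on $\beta+\kappa$.  If $\beta=0$ or
$\kappa=1$, there are no arcs and one color suffices.  Strong components can
share colors, so assume that $F$ is strongly connected.  Apply
Lemma~\ref{lem:dom} to $F$ and to its reverse.  This gives sets $S,T$ of size
at most $k$, which we find by enumeration, with the following property.  Every
vertex $x$ can be assigned a pair $(s,t)\in S\times T$ such that neither $sx$
nor $xt$ is an arc.

Fix $(s,t)$ and a shortest path $s=v_0,\dots,v_p=t$.  The \emph{level} of $x$
is $\min\{\operatorname{dist}(s,x),p\}$.  An arc raises the level by at most
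one.  Hence a cycle whose levels all have the same parity stays in one level.

Let $x$ be assigned to $(s,t)$ and have level $e$.  Put $a=\max\{0,e-2\}$ and
$b=\min\{p,e+2\}$.  Then $v_ax$ is not an arc: either $a=0$, or
$\operatorname{dist}(s,x)\geq a+2$.  Likewise $xv_b$ is not an arc: either
$b=p$, or $\operatorname{dist}(s,x)=b-2$.  If $x$ is adjacent to all of
$v_a,\dots,v_b$, it follows that $x\to v_a$ and $v_b\to x$, and so
$v_{i+1}\to x\to v_i$ for some $a\leq i<b$.  Therefore $x$ lies in one of the
at most nine sets
\begin{align*}
 &\{v_i\}\cup\{z\neq v_i: z\text{ is not adjacent to }v_i\}
   &&(a\leq i\leq b),\\
 &\{z:v_{i+1}\to z\to v_i\}&&(a\leq i<b).
\end{align*}
In a set of the first kind, $v_i$ is isolated and the other vertices induce a
digraph of independence number at most $\beta-1$.  A set of the second kind has
no $(\kappa-1)$-crown, because the pair $v_i\to v_{i+1}$ would extend it.

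Assign $x$ to one of these sets and color each resulting part recursively.  Use
separate palettes for the at most $k^2$ pairs, the two parities, and the nine
sets of a level.  No cycle is monochromatic, and the number of colors grows by
a factor of at most $18k^2$.  The recursive calls are on disjoint vertex sets
and have depth at most $\beta+\kappa$, which gives the running time.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $D$ be a nonempty digraph of independence number at most $\alpha$.  In time
$n^{O(\alpha^2)}$ one can find either
\begin{enumerate}[label={\rm(\roman*)}]
\item a nonzero strongly $2$-good cost vector of encoding length $n^{O(1)}$, or
\item a chain partition of rank $2^{O(\alpha^2\log(\alpha+1))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a variable $z_v\in[0,1]$ for every vertex and a variable $y_{uv}\in[0,1]$
for every unordered pair of vertices.  Let $\mathcal P$ be the polytope defined
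by
\begin{align}
 z_u+z_v+z_x-y_{uv}-y_{ux}-y_{vx}&\leq1
   &&\text{for all distinct }u,v,x,\label{eq:triple}\\
 \textstyle\sum_{i=1}^6y_{t_ix_i}&\leq1
   &&\text{for every $6$-crown},\label{eq:crown}\\
 y_{uv}&=0&&\text{for every digon on }u,v.\label{eq:digon}
\end{align}
Every acyclic set $A$ gives a point of $\mathcal P$, with $z$ the indicator
vector of $A$ and $y_{uv}=z_uz_v$.  By linear programming duality,
\[
 \max_{(z,y)\in\mathcal P}\ \min_v z_v
 =\min_c\ \max_{(z,y)\in\mathcal P}\ \sum_vc(v)z_v,
\]
where $c$ ranges over probability vectors.  There are $O(n^{12})$ constraints,
so optimal solutions on both sides can be computed in polynomial time.  If the
common value is at most $1/2$, the optimal $c$ satisfies $c(A)\leq1/2$ for
every acyclic $A$.  This is outcome (i).

Otherwise take a point of $\mathcal P$ with $z_v>1/2$ for all $v$.  Let $F$ be
the spanning subdigraph formed by the arcs $uv$ with $y_{uv}>1/6$.
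By~\eqref{eq:crown} and~\eqref{eq:digon}, it has no $6$-crown and no digon.
By~\eqref{eq:triple}, the pairs with $y_{uv}\leq1/6$ form a triangle-free
graph.  Every pair in an independent set of $F$ either belongs to this graph or
is nonadjacent in $D$.  The Ramsey bound
$R(3,\alpha+1)\leq\binom{\alpha+2}{2}$ shows that $F$ has independence number
less than $\beta=\binom{\alpha+2}{2}$.

Apply Lemma~\ref{lem:color} with $\kappa=6$.  It partitions $V$ into
$q=2^{O(\beta\log\beta)}$ sets that are acyclic in $F$.  Order each set
topologically with respect to $F$.  If a pair $u<v$ is loose in $D$, then
neither $uv$ nor $vu$ is an arc of $F$.  Each set is therefore a $\beta$-chain
of $D$, and the rank is less than $q2^\beta$.  This is outcome (ii).
\end{proof}

\section{The deterministic algorithm and its analysis}\label{sec:algorithm}

The algorithm maintains a residual vector $r$, initially $w$.  In each round it
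puts $U=\supp r$ and, if $U$ is nonempty, applies Lemma~\ref{lem:dichotomy} to
$D[U]$.

\begin{description}[leftmargin=3.4cm,style=nextline]
\item[Empty case.]
If $U=\emptyset$, put $B=\emptyset$ and output $V$.

\item[Reduction case.]
If the lemma supplies a cost vector $c$, extend it by zero outside $U$.
Replace $r$ by $r-\Delta c$, where $\Delta=\min\{r(v)/c(v):c(v)>0\}$, and start
the next round.

\item[Bounded-rank case.]
If the lemma supplies a chain partition, use Theorem~\ref{thm:dp} to compute a
set $B$ that is adequate for $r$ in $D[U]$.  Output $V\setminus B$.
\end{description}

A reduction keeps $r$ nonnegative and shrinks its support.  So the algorithm
stops after at most $n$ reductions.

\begin{lemma}\label{lem:ratio}
The output is an FVS of weight at most $2\OPT(D,w)$.
\end{lemma}

\begin{proof}
The set $B$ is acyclic, so the output is an FVS.  Let $A$ be any acyclic set of
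$D$.  In a reduction, $A\cap U$ is acyclic in $D[U]$, and hence
$\sigma_A(c)\leq0$.  Thus $\sigma_A(r)$ never decreases.  The final vector $r$
vanishes outside $U$, and therefore
\[
  w(B)\geq r(B)\geq\sigma_A(r)\geq\sigma_A(w).
\]
This says that $B$ is adequate for $w$.
\end{proof}

\section{Running time and the main theorem}\label{sec:time}

The algorithm calls Lemma~\ref{lem:dichotomy} at most $n$ times.  It calls
Theorem~\ref{thm:dp} at most once, with
$\Pi=2^{O(\alpha^2\log(\alpha+1))}$.  The number of operations is therefore
$n^{2^{O(\alpha^2\log(\alpha+1))}}$.

For the bit complexity, scale each cost vector $c$ to an integer vector with
$n^{O(1)}$ bits.  A reduction multiplies a common denominator of the residual
weights by one entry of $c$.  After at most $n$ reductions this denominator
still has polynomial length.  Cancellations introduce no new denominators, and
every residual weight lies between zero and its original value.  So all numbers
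have length polynomial in $n$ and $\langle w\rangle$.  Together with
Lemma~\ref{lem:ratio}, this proves the main result.

\begin{theorem}\label{thm:main}
For every integer $\alpha\geq1$ there is a deterministic algorithm that, given
an $n$-vertex digraph $D$ of independence number at most $\alpha$ and
nonnegative rational weights $w$, returns a feedback vertex set $S$ with
\[
  w(S)\leq2\OPT(D,w)
\]
in time
$n^{2^{O(\alpha^2\log(\alpha+1))}}\operatorname{poly}(\langle w\rangle)$.
\end{theorem}

\section{Discussion}

The ratio in Theorem~\ref{thm:main} is tight under the assumptions recalled in
the introduction, but the running time is probably far from best possible.  Its
exponent is governed by the rank in Lemma~\ref{lem:dichotomy}.  Some dependence
on $\alpha$ is necessary, since general digraphs admit no constant-factor
approximation under the Unique Games Conjecture~\cite{svensson}.

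Gupta et al.~\cite{gupta} asked for approximation algorithms with running time
$f(\alpha)n^{O(1)}$.  We do not know whether factor two can be achieved in that
time, or even in time $n^{O(\alpha)}$.

\end{document}
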